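\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{coro1}{Corollary 1}
\newtheorem*{coro2}{Corollary 2}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\clo}{\mathfrak{c}_{N,p,\gamma}}
\newcommand{\Cup}{\mathfrak{C}_{N,p,\gamma}}
\let\Cup\relax
\newcommand{\Cupp}{\mathfrak{C}_{N,p,\gamma}}

\title{Capacitary inradius and Poincar\'e inequalities: the best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The sharp $L^p$ Poincar\'e constant of an open subset of $\R^N$ is comparable to a negative power of its capacitary inradius, for each value $0<\gamma<1$ of the negligibility parameter. We study the best constants in this comparison, for $1\le p\le N$. We compute the upper one exactly: it is the Poincar\'e constant of an explicit spherical shell. We determine the lower one up to a factor depending on $p$ only, hence with the optimal dependence on both $\gamma$ and $N$, and we find its exact asymptotics as $\gamma$ goes to $0$. We also treat the original setting of Maz'ya and Shubin and comment on the case $p>N$.
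\end{abstract}

\maketitle

\section{Introduction}

\subsection{Negligible sets VS. Poincar\'e}
Let $N\ge 2$ and $1\le p<\infty$. This paper compares two quantities attached to an open set $\Omega\subseteq\R^N$. The first is
\[
\lambda_p(\Omega)=\inf_{\varphi\in C^\infty_0(\Omega)}\left\{\int_\Omega|\nabla\varphi|^p\,dx\,:\,\|\varphi\|_{L^p(\Omega)}=1\right\}.
\]
The second is built on the relative capacity of a compact subset $F$ of an open set $D$,
\[
\capa_p(F;D)=\inf_{\varphi\in C^\infty_0(D)}\left\{\int_D|\nabla\varphi|^p\,dx\,:\,\varphi\ge1\text{ on }F\right\}.
\]
Given $0<\gamma<1$, a compact set $F\subseteq\overline{B_r(x)}$ is called {\it $(p,\gamma)$-negligible} when
\[
\capa_p(F;B_{2r}(x))\le\gamma\,\capa_p(\overline{B_r(x)};B_{2r}(x)).
\]
The {\it capacitary inradius} $R_{p,\gamma}(\Omega)$ is the supremum of the radii $r$ such that $\overline{B_r(x)}\setminus\Omega$ is $(p,\gamma)$-negligible for some $x\in\R^N$.

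For $1\le p\le N$, Bozzola and Brasco proved in \cite[Main Theorem]{BB} that
\begin{equation}\label{BB}
\frac{\sigma_{N,p}\,\gamma}{R_{p,\gamma}(\Omega)^p}\le\lambda_p(\Omega)\le\frac{C_{N,p,\gamma}}{R_{p,\gamma}(\Omega)^p}.
\end{equation}
For small $\gamma$ this goes back to Maz'ya (see \cite[Theorem 15.4.1]{Maz}). For $p=2<N$ and all $\gamma$ it is due to Maz'ya and Shubin \cite{MS}, who work with the absolute capacity. Variants, fractional analogues and applications are in \cite{BB2,BT,BBP}.

The constants in these works are not claimed to be sharp. For $p>1$, the upper constant of \cite{BB} grows like $(1-\gamma)^{-2p}$ as $\gamma\nearrow1$, and its optimality is left open in \cite[Remark 5.2]{BB}. The lower constant of \cite{MS} has order $\gamma/\log N$. We are thus led to study the best constants
\[
\clo=\inf_\Omega\lambda_p(\Omega)\,R_{p,\gamma}(\Omega)^p,\qquad\Cupp=\sup_\Omega\lambda_p(\Omega)\,R_{p,\gamma}(\Omega)^p,
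\]
where $\Omega$ ranges over the nonempty open sets with finite capacitary inradius.

\subsection{Results of the paper}
We set $K=\capa_p(\overline{B_1};B_2)$ and $\omega_N=|B_1|$. For $1\le p\le N$, let $a\in(0,1)$ be the radius such that $\capa_p(\overline{B_a};B_2)=\gamma\,K$. With $\vartheta=(N-p)/(p-1)$, this is
\[
a=\begin{cases}\gamma^{\frac1{N-1}},&p=1,\\[1mm]
\left[2^{-\vartheta}+(1-2^{-\vartheta})\,\gamma^{-\frac1{p-1}}\right]^{-1/\vartheta},&1<p<N,\\[1mm]
2^{\,1-\gamma^{-1/(N-1)}},&p=N.\end{cases}
\]
We also define
\[
L=\min\left\{N,\ \log\frac1{\gamma\,(1-\gamma)}\right\},\qquad
\Phi_{N,p,\gamma}=\begin{cases}\gamma\,\sqrt{N L},&p=1,\\[1mm]\gamma\,(NL)^{\frac p2}\,(1-\gamma)^{-\frac pN},&1<p\le N.\end{cases}
\]
We write $X\asymp Y$ if $X/Y$ lies between two positive constants {\it depending on $p$ only}.

\begin{main}
Let $1\le p\le N$ and $0<\gamma<1$. There is $c_p>0$, depending on $p$ only, such that every nonempty open set $\Omega\subseteq\R^N$ satisfies
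\[
\frac{c_p\,\Phi_{N,p,\gamma}}{R_{p,\gamma}(\Omega)^p}\le\lambda_p(\Omega)\le\frac{\lambda_p(B_1\setminus\overline{B_a})}{R_{p,\gamma}(\Omega)^p}.
\]
These estimates are optimal in the following sense:
\begin{enumerate}
\item[(i)] $\Cupp=\lambda_p(B_1\setminus\overline{B_a})$, and this number is $\asymp N^p\,(1-\gamma)^{-p}$;
\item[(ii)] $\clo\asymp\Phi_{N,p,\gamma}$;
\item[(iii)] for fixed $N$ and $p$, we have $\lim_{\gamma\searrow0}\clo/\gamma=K/\omega_N$.
\end{enumerate}
\end{main}

For example, $\mathfrak C_{3,2,\gamma}=\pi^2\,(1+\gamma)^2/(1-\gamma)^2$. Observe that for $p>1$ the lower constant also diverges as $\gamma\nearrow1$, a fact which \eqref{BB} does not detect. This does not happen for $p=1$, where $\lambda_1(\Omega)$ is the Cheeger constant $h(\Omega)$.

\begin{coro1}
For a universal $c>0$, every nonempty open set $\Omega\subseteq\R^N$ and every $0<\gamma<1$,
\[
\frac{c\,\gamma\,\sqrt{NL}}{R_{1,\gamma}(\Omega)}\le h(\Omega)\le\frac{N\,(1+\gamma)}{1-\gamma^{\frac N{N-1}}}\,\frac1{R_{1,\gamma}(\Omega)}.
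\]
The constant on the right is the best possible. Moreover, $\mathfrak c_{N,1,\gamma}\le N\gamma$, and the ratio of the two sides of this last inequality tends to $1$ both as $\gamma\searrow0$ and as $\gamma\nearrow1$.
\end{coro1}

For $N\ge3$, let $r_{\Omega,\gamma}$ be the interior capacitary radius of \cite{MS}. It is defined as $R_{2,\gamma}(\Omega)$, with $\R^N$ in place of the balls $B_{2r}(x)$.

\begin{coro2}
Let $N\ge3$. In the estimate $c\le\lambda_2(\Omega)\,r_{\Omega,\gamma}^2\le C$ of \cite[Theorem 1.1]{MS}, the best $C$ is $\lambda_2(B_1\setminus\overline{B_s})$ with $s=\gamma^{1/(N-2)}$. The best $c$ equals $\gamma\,NL\,(1-\gamma)^{-2/N}$, up to universal factors.
\end{coro2}

\begin{remark}
We do not find the exact value of $\clo$ for a fixed $\gamma$. That problem remains open.
\end{remark}

\subsection{Some comments on the main result}
\begin{itemize}
\item {\it Lower bound}. As in \cite{BB,MS}, we use a local inequality of Maz'ya--Poincar\'e type. Ours controls the trace on a sphere, and the factor $NL$ comes from the isoperimetric inequality on that sphere. We globalize it by averaging over translations, an idea of Lieb \cite{Lieb}, so that no covering multiplicity is lost. The dyadic truncation and the passage from isoperimetric to capacitary inequalities are due to Maz'ya \cite{Maz}.
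\item {\it Upper bound}. We show that, among all compact holes of given capacity in a ball, the concentric ball maximizes $\lambda_p$. The closest results we know constrain the perimeter or a quermassintegral of the hole: see Hersch \cite{He1} and Henrot and Zucco \cite{HZ} in the plane, and Amato, Gavitone and de Giovanni \cite{AGG} for convex axisymmetric sets. As in \cite{He1}, we treat the increasing and the decreasing part of a radial function separately. For the first we use Hersch's harmonic transplantation \cite{He2}. We then join the two parts by taking their minimum. This replaces the ``effectless cut'' of \cite{He1,AGG} and needs no assumption on the hole.
\item {\it Optimality}. Three families of sets are needed for (ii): cylinders, complements of randomly placed tubes, and the finely perforated sets which are classical in homogenization \cite{RT}.
\end{itemize}

\subsection{Plan of the paper}
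Section \ref{sec:2} collects some elementary tools, and Section \ref{sec:3} contains the local inequality. The lower and upper bounds are proved in Sections \ref{sec:4} and \ref{sec:5}. In Section \ref{sec:6} we prove (ii), (iii) and Corollary 1, with the help of the examples in Appendix \ref{sec:A}. Section \ref{sec:7} deals with Poincar\'e--Sobolev constants and Corollary 2, and Section \ref{sec:8} with the case $p>N$.

\section{Preliminaries}\label{sec:2}

\subsection{Notation and basic facts}
The letters $c,C$ denote positive constants depending on $p$ only. Any other dependence is shown by subscripts. We write $P(E)$ for the perimeter of $E$, $\sigma$ for the uniform probability measure on $\partial B_1$, and $\nabla_\tau$ for the tangential gradient. By standard approximation, Lipschitz functions vanishing outside $\Omega$ and with compact support can be used to test $\lambda_p(\Omega)$. Likewise, capacities relative to a ball can be computed with Lipschitz functions $0\le\varphi\le1$ which equal $1$ on $F$ and vanish outside the ball.

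By scaling, in order to prove that $\clo\ge\Lambda$ it is enough to show that $\lambda_p(\Omega)\ge\Lambda$ whenever $R_{p,\gamma}(\Omega)<1$. Such a set satisfies
\begin{equation}\label{H}
\capa_p(\overline{B_1(x)}\setminus\Omega;B_2(x))\ge\gamma\,K,\qquad\text{for every }x\in\R^N.
\end{equation}

\begin{lemma}\label{lm:sob}
Every Lipschitz function $w$ vanishing outside $B_\rho$ satisfies
\[
\left(\fint_{B_\rho}|w|^{\frac{pN}{N-1}}\,dx\right)^{\frac{N-1}N}\le\left(\frac{p\,\rho}N\right)^p\fint_{B_\rho}|\nabla w|^p\,dx.
\]
Moreover, $(N/p)^p\le\lambda_p(B_1)\le4\,N^p$.
\end{lemma}
\begin{proof}
Call $Y$ the left-hand side. The sharp $L^1$ Sobolev inequality for $|w|^p$ and H\"older's inequality give
\[
\frac N\rho\,Y\le p\fint_{B_\rho}|w|^{p-1}|\nabla w|\,dx\le p\,Y^{\frac{p-1}p}\left(\fint_{B_\rho}|\nabla w|^p\,dx\right)^{\frac1p}.
\]
This proves the first claim and the lower bound on $\lambda_p(B_1)$. For the upper bound, test with $\min\{1,N(1-|x|)\}$.
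\end{proof}

\begin{lemma}[Truncation]\label{lm:trunc}
Let $v\ge0$ be a nontrivial Lipschitz function with compact support, such that $\int|\nabla v|^p\,dx\le\Lambda\int v^p\,dx$. Then there is a Lipschitz function $0\le w\le1$, supported in $\{v>0\}$, such that $E=\{w=1\}$ has positive measure and $\int|\nabla w|^p\,dx\le4^p\Lambda\,|E|$.
\end{lemma}
\begin{proof}
For $j\in\mathbb Z$, set $v_j=\min\{(2^{-j}v-1)_+,1\}$. Then
\[
\sum_j2^{jp}\int|\nabla v_j|^p\,dx=\int|\nabla v|^p\,dx\le\Lambda\int v^p\,dx\le4^p\Lambda\sum_j2^{jp}\,|\{v_j=1\}|<\infty.
\]
Hence one of the functions $v_j$ has the required properties.
\end{proof}

\subsection{Capacity of balls}
For $0<s<2$ we have (see \cite[page 148]{Maz}) $\capa_1(\overline{B_s};B_2)=P(B_s)$ and, if $p>1$,
\begin{equation}\label{ball}
\capa_p(\overline{B_s};B_2)=N\omega_N\,G(s)^{1-p},\qquad\text{where }G(s)=\int_s^2r^{-\frac{N-1}{p-1}}\,dr.
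\end{equation}
For $p>1$, the capacitary potential of $\overline{B_1}$ in $B_2$ is $\min\{1,G(|x|)/G(1)\}$. Lemma \ref{lm:sob} and the test function $\min\{1,(N+1-N|x|)_+\}$ give
\begin{equation}\label{K}
\left(\frac N{2p}\right)^p\omega_N\le K\le e\,N^p\,\omega_N.
\end{equation}

\begin{lemma}\label{lm:vol}
There is $M=M(p)\ge1$ such that every compact set $F\subseteq\overline{B_1}$ with $|F|=\theta\,\omega_N$ satisfies
\[
\frac{\capa_p(F;B_2)}K\ge\max\left\{\frac\theta{e\,(2p)^p},\ \theta^M\right\}.
\]
\end{lemma}
\begin{proof}
The first bound follows from $\capa_p(F;B_2)\ge\lambda_p(B_2)\,|F|$, Lemma \ref{lm:sob} and \eqref{K}. By Schwarz symmetrization, it is enough to prove the second one for $F=\overline{B_s}$, where $\theta=s^N$. If $p=1$ we can take $M=1$. If $p>1$ and $s\le1$, integration over $(s,s+s/N)$ gives $G(s)\ge e^{-\frac1{p-1}}\,s^{1-\frac{N-1}{p-1}}/N$. Therefore
\[
s\,\frac d{ds}\log\capa_p(\overline{B_s};B_2)\le M\,N,\qquad\text{with }M=(p-1)\,e^{\frac1{p-1}},
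\]
and we conclude by integrating between $s$ and $1$.
\end{proof}

\section{Analysis of a Maz'ya--Poincar\'e inequality on a sphere}\label{sec:3}

We use the isoperimetric inequality on the sphere in the following form. There is a universal $c_0>0$ such that every open set $A\subseteq\partial B_1$ with $0<m=\sigma(A)\le1/2$ has perimeter, computed with respect to $\sigma$, at least
\begin{equation}\label{iso}
c_0\,\sqrt N\;m\,\sqrt{\log(1/m)}.
\end{equation}
For $N\ge3$ this follows from the comparison with the Gaussian isoperimetric profile in \cite{BL}, since the Ricci curvature is $N-2$. For $N=2$ it is obvious.

\begin{lemma}\label{lm:isocap}
Let $0<\beta\le1/2$ and let $w$ be a Lipschitz function on $\partial B_1$, with $\sigma(\{w\le0\})\ge\beta$ and $\sigma(\{w\ge1\})\ge\beta$. Then
\[
\int|\nabla_\tau w|^p\,d\sigma\ge c\,\beta\,\big(N\log(1/\beta)\big)^{\frac p2}.
\]
\end{lemma}
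\begin{proof}
Set $m(t)=\sigma(\{w>t\})$. Replacing $w$ with $1-w$ if necessary, we can assume that $m(1/2)\le1/2$. For $j\ge0$, let $\beta_j=2^j\beta$. The intervals
\[
T_j=\{t\in[1/2,1)\,:\,\beta_j\le m(t)<2\beta_j\}
\]
cover $[1/2,1)$, so $|T_j|\ge c\,2^{-j/(2p)}$ for some $j$. For this index $\beta_j\le1/2$, and the set where $w$ belongs to the interior of $T_j$ has measure at most $2\beta_j$. The coarea formula, \eqref{iso} and H\"older's inequality yield
\[
c_0\sqrt N\,|T_j|\,\beta_j\sqrt{\log(1/\beta_j)}\le(2\beta_j)^{1-\frac1p}\left(\int|\nabla_\tau w|^p\,d\sigma\right)^{\frac1p}.
\]
Since $\log(1/\beta)\le(1+j)\log(1/\beta_j)$, we get the claimed inequality with the additional factor $2^{j/2}(1+j)^{-p/2}$ on the right. This factor is at least $c$.
\end{proof}

For a Lipschitz function $u$ on $\overline{B_1}$, we set
\[
\mathcal E(u)=\fint_{B_1}|\nabla u|^p\,dx+\int|\nabla_\tau u|^p\,d\sigma.
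\]
In the rest of this section, $F\subseteq\overline{B_1}$ is a compact set with $\capa_p(F;B_2)\ge\gamma\,K$.

\begin{lemma}\label{lm:trace}
If $0\le\varphi\le1$ is Lipschitz on $\overline{B_1}$ and vanishes on $F$, then
\[
\int\varphi^p\,d\sigma\le1-\gamma+\left(\frac{2p^2}N\right)^p\mathcal E(\varphi).
\]
\end{lemma}
\begin{proof}
We extend $\varphi$ by setting $\varphi(x)=\varphi(x/|x|)$ for $|x|>1$. Let $0\le U\le1$ be a radial Lipschitz function, equal to $1$ on $B_1$ and vanishing outside $B_2$. Then $\Psi=U\,(1-\varphi^p)$ is admissible for $\capa_p(F;B_2)$. Where $\varphi>0$, we have
\[
|\nabla\Psi|\le(1-\varphi^p)\,|\nabla U|+\varphi^p\,\frac{p\,U\,|\nabla\varphi|}\varphi.
\]
By convexity, $|\nabla\Psi|^p\le(1-\varphi^p)|\nabla U|^p+p^p\,U^p|\nabla\varphi|^p$ almost everywhere. Integration in polar coordinates gives
\[
\gamma\,K\le\left(1-\int\varphi^p\,d\sigma\right)\int|\nabla U|^p\,dx+p^p\,\mathcal E(\varphi)\int U^p\,dx.
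\]
By Lemma \ref{lm:sob}, $\int U^p\,dx\le(2p/N)^p\int|\nabla U|^p\,dx$. It remains to choose $U$ with $\int|\nabla U|^p\,dx$ arbitrarily close to $K$.
\end{proof}

\begin{proposition}\label{prop:local}
If $0\le u\le1$ is Lipschitz on $\overline{B_1}$ and vanishes on $F$, then
\[
\gamma\,(NL)^{\frac p2}\,\sigma(\{u=1\})\le C\,\mathcal E(u).
\]
\end{proposition}
\begin{proof}
We set
\[
\alpha=\sigma(\{u=1\}),\qquad t=\sigma(\{u\ge1/2\}),\qquad t_0=\frac{1-\gamma}{1-\gamma/2},
\]
and assume that $\alpha>0$. If $t\ge t_0$, we apply Lemma \ref{lm:trace} to $\min\{2u,1\}$ and get
\[
\frac{\gamma\,\alpha}2\le\frac{\gamma\,t}2\le t-(1-\gamma)\le C\,N^{-p}\,\mathcal E(u).
\]
This is enough, because $L\le N$. If $t<t_0$, we apply Lemma \ref{lm:isocap} with $w=2u-1$ and $\beta=\alpha\,(1-t_0)$. We have
\[
\frac{\gamma\,\alpha}2\le\beta\le t_0\,(1-t_0)\le2\,\gamma\,(1-\gamma).
\]
Since $\gamma(1-\gamma)\le1/4$, this implies $\log(1/\beta)\ge L/2$, and the conclusion follows.
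\end{proof}

\section{Proof of the Main Theorem: lower bound}\label{sec:4}

We first deal with $\gamma$ very close to $1$. The idea is to slide a unit sphere across a small region where a test function is concentrated.

\begin{proposition}\label{prop:slide}
Let $1<p<\infty$. There is $c_1=c_1(p)>0$ such that, if $\Omega$ satisfies \eqref{H} and $1-\gamma<c_1^N$, then
\[
\lambda_p(\Omega)\ge(c_1N)^p\,(1-\gamma)^{-\frac pN}.
\]
\end{proposition}
\begin{proof}
Let $\rho$ be the largest number in $(0,1]$ such that $\lambda_p(\Omega)\le(N/\rho)^p$. We will show that
\begin{equation}\label{defect}
1-\gamma\ge(c_1\rho)^N.
\end{equation}
The assumption on $\gamma$ then forces $\rho<1$. Thus $\lambda_p(\Omega)=(N/\rho)^p$, and \eqref{defect} is the claim.

\smallskip\noindent{\it Step 1: localization.}
We take nontrivial functions $u\in C_0^\infty(\Omega)$ and $\eta\in C^\infty_0(B_\rho)$ with
\[
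\|\nabla u\|_{L^p}\le\frac{2N}\rho\,\|u\|_{L^p},\qquad\|\nabla\eta\|_{L^p}\le\frac{5N}\rho\,\|\eta\|_{L^p}.
\]
The second one exists by Lemma \ref{lm:sob}. By Minkowski's inequality in $L^p(dx\,dy)$, for some $y$ the function $v(x)=|u(x)\,\eta(x-y)|$ is nontrivial and $\|\nabla v\|_{L^p}\le(7N/\rho)\|v\|_{L^p}$. We can suppose that $y=0$. Lemma \ref{lm:trunc} provides $0\le w\le1$, supported in $\Omega\cap B_\rho$, such that $E=\{w=1\}$ satisfies
\begin{equation}\label{w}
\int|\nabla w|^p\,dx\le\left(\frac{28N}\rho\right)^p|E|,\qquad|E|\ge(28p)^{-pN}\,|B_\rho|.
\end{equation}
The second inequality follows from the first one, Lemma \ref{lm:sob} and $|E|>0$.

\smallskip\noindent{\it Step 2: sliding.}
Let $U$ be the potential of $\overline{B_1}$ in $B_2$, extended by $0$. We set $p'=p/(p-1)$ and $D=1/G(1)\ge1$. By \eqref{ball}, $K=N\omega_ND^{p-1}$ and
\[
e^{-p'}D^p\le|\nabla U(x)|^p\le D^p,\qquad\text{for }1<|x|<1+1/N.
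\]
Let $d=\delta\,\rho\,N^{-p'}$, with $0<\delta\le1$ to be chosen. Let $1-\varepsilon$ be the value of $U$ on $\partial B_{1+d}$, so that $\varepsilon\le D\,d$. For $t\in\R$, the function
\[
\Psi_t=\min\{U(\cdot-t\,\mathbf e_1),\ 1-\varepsilon\,w\}
\]
is admissible for the capacity in \eqref{H}, with $x=t\,\mathbf e_1$. It is constant on $E\cap S_t$, where $S_t=\{z:1<|z-t\,\mathbf e_1|<1+d\}$. Hence
\[
\gamma\,K\le K-e^{-p'}D^p\,|E\cap S_t|+(D\,d)^p\int|\nabla w|^p\,dx.
\]
For $z\in E$, the map $t\mapsto|z-t\,\mathbf e_1|$ is $1$-Lipschitz. It is at most $1$ for $t=1-\rho$ and at least $1+d$ for $t=1+2\rho$. So $z\in S_t$ for a set of $t\in(1-\rho,1+2\rho)$ of measure at least $d$. Integrating over this interval and using \eqref{w}, we get
\[
3\rho\,(1-\gamma)\,K\ge d\,D^p\,|E|\,\big(e^{-p'}-3\cdot28^p\,\delta^{p-1}\big).
\]
Since $p>1$, we can fix $\delta=\delta(p)$ so that the last factor is at least $e^{-p'}/2$. Then $1-\gamma\ge c\,N^{-p'-1}|E|/\omega_N$. Now \eqref{defect} follows from \eqref{w} and $N\le2^N$.
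\end{proof}

\begin{theorem}\label{teo:lower}
For $1\le p\le N$ and $0<\gamma<1$, we have $\clo\ge c\,\Phi_{N,p,\gamma}$.
\end{theorem}
\begin{proof}
Let $\Omega$ satisfy \eqref{H} and let $\Lambda>\lambda_p(\Omega)$. By Lemma \ref{lm:trunc}, there is a Lipschitz function $0\le w\le1$, compactly supported in $\Omega$, with
\[
\int|\nabla w|^p\,dx\le4^p\Lambda\,|E|,\qquad E=\{w=1\},\qquad|E|>0.
\]
We apply Proposition \ref{prop:local} to $w(x+\cdot)$ and integrate over $x\in\R^N$. By Fubini's theorem,
\[
\gamma\,(NL)^{\frac p2}\,|E|\le2\,C\int|\nabla w|^p\,dx.
\]
Therefore $\lambda_p(\Omega)\ge c\,\gamma\,(NL)^{p/2}$. This is the claim if $p=1$. It is also the claim if $p>1$ and $1-\gamma\ge c_1^N$, because then $(1-\gamma)^{-p/N}\le c_1^{-p}$. In the remaining case we use Proposition \ref{prop:slide} and $\gamma\,(NL)^{p/2}\le N^p$.
\end{proof}

\section{Proof of the Main Theorem: upper bound}\label{sec:5}

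We define $\lambda_{p,q}(\Omega)$ as $\lambda_p(\Omega)$, with the constraint $\|\varphi\|_{L^q(\Omega)}=1$. In the next result, $a$ is an arbitrary radius.

\begin{proposition}\label{prop:shell}
Let $1\le q\le p<\infty$ and $0<a<1<T<\infty$. If $F\subseteq\overline{B_1}$ is compact and $\capa_p(F;B_T)\le\capa_p(\overline{B_a};B_T)$, then
\[
\lambda_{p,q}(B_1\setminus F)\le\lambda_{p,q}(B_1\setminus\overline{B_a}).
\]
Moreover, $\lambda_1(B_1\setminus\overline{B_a})=N\,(1+a^{N-1})/(1-a^N)$.
\end{proposition}
\begin{proof}
{\bf 1. Case $p>1$.} We identify radial functions with their profiles. Take a nontrivial $\varphi\in C_0^\infty(B_1\setminus\overline{B_a})$ and set
\[
W(r)=\left(\int|\varphi(r\,y)|^p\,d\sigma(y)\right)^{\frac1p}.
\]
This is a Lipschitz function, with compact support in $(a',1)$ for some $a'>a$. By Minkowski's inequality, $\|\nabla W\|_{L^p}\le\|\nabla\varphi\|_{L^p}$. By Jensen's inequality and $q\le p$, we have $\|W\|_{L^q}\ge\|\varphi\|_{L^q}$. It is thus enough to find $\psi\in W^{1,p}_0(B_1\setminus F)$ with
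\begin{equation}\label{goal}
\|\nabla\psi\|_{L^p}\le\|\nabla W\|_{L^p}\qquad\text{and}\qquad\|\psi\|_{L^q}\ge\|W\|_{L^q}.
\end{equation}

We normalize $\max W=W(r_0)=1$ and introduce the monotone envelopes
\[
W_-(r)=\max_{s\le r}W(s),\qquad W_+(r)=\max_{s\ge r}W(s).
\]
They are both larger than or equal to $W$. Moreover, $W_-=1$ for $r\ge r_0$ and $W_+=1$ for $r\le r_0$. Each of them is locally constant where it differs from $W$. Hence
\begin{equation}\label{split}
\int|\nabla W_-|^p\,dx+\int|\nabla W_+|^p\,dx\le\int|\nabla W|^p\,dx.
\end{equation}

Let $\kappa'=\capa_p(\overline{B_{a'}};B_T)$ and let $U$ be the corresponding radial potential. Since $\capa_p(F;B_T)<\kappa'$, there is an open set $O$, with $F\subseteq O\Subset B_T$, such that
\[
\kappa:=\min\left\{\int_{B_T}|\nabla u|^p\,dx\,:\,u\in W_0^{1,p}(B_T),\ u=1\text{ a.e. in }O\right\}\le\kappa'.
\]
The minimizer $u$ takes values in $[0,1]$. Let $g$ be a bounded Borel function on $[0,1]$. We test the Euler--Lagrange equation with $\int_0^ug\,ds-u\int_0^1g\,ds$, which vanishes in $O$, and we do the same for $U$. This gives
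\begin{equation}\label{transp}
\int_{B_T}g(u)\,|\nabla u|^p\,dx=\kappa\int_0^1g\,ds,\qquad\int_{B_T}g(U)\,|\nabla U|^p\,dx=\kappa'\int_0^1g\,ds.
\end{equation}
In particular, for $0<s\le1$ the function $\min\{u/s,1\}$ has energy
\[
s^{1-p}\kappa\le s^{1-p}\kappa'=\capa_p(\{U\ge s\};B_T).
\]
Its Schwarz symmetrization has no larger energy, and it equals $1$ on a centered ball of measure $|\{u\ge s\}|$. As the capacity of centered balls increases strictly with the radius,
\begin{equation}\label{levels}
|\{u\ge s\}|\le|\{U\ge s\}|,\qquad\text{for }0<s\le1.
\end{equation}

The profile of $U$ has nonvanishing derivative on $[a',T]$. So we can write $W_-=f(U)$, with $f$ Lipschitz and non-increasing, $f(0)=1$ and $f(1)=0$. We define
\[
\psi=\min\{f(u),\,W_+\}.
\]
This function has compact support in $B_1$ and vanishes almost everywhere in $O$, thus $\psi\in W_0^{1,p}(B_1\setminus F)$. By \eqref{transp} with $g=|f'|^p$, we have $\|\nabla f(u)\|_{L^p}\le\|\nabla W_-\|_{L^p}$. Together with \eqref{split}, this gives the first inequality in \eqref{goal}.

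For $0<t<1$, we have $\{f\le t\}=[s,1]$ for some $s>0$. Then \eqref{levels} implies
\[
|\{\psi>t\}|\ge|\{W_+>t\}|-|\{f(u)\le t\}|\ge|\{W_+>t\}|-|\{W_-\le t\}|.
\]
Since $\{W_-\le t\}\subseteq B_{r_0}\subseteq\{W_+>t\}$, the last difference equals
\[
|\{\min\{W_-,W_+\}>t\}|\ge|\{W>t\}|.
\]
This proves the second inequality in \eqref{goal}.

\smallskip\noindent{\bf 2. Case $p=1$.}
Let $a<a'<s<1$. By the coarea formula and Sard's theorem, there is a smooth bounded open set $A\supseteq F$ with $P(A)\le P(B_{a'})$. The isoperimetric inequality gives $|A|\le|B_{a'}|$. By mollifying the characteristic function of $B_s\setminus\overline A$, we get
\[
\lambda_1(B_1\setminus F)\le\frac{P(B_s)+P(B_{a'})}{|B_s|-|B_{a'}|}.
\]
As $a'\searrow a$ and $s\nearrow1$, the right-hand side tends to $\Lambda=N(1+a^{N-1})/(1-a^N)$. On the other hand, the vector field
\[
\frac\Lambda N\,x-\left(\frac\Lambda N-1\right)\frac x{|x|^N}
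\]
has divergence $\Lambda$, and its radial component increases from $-1$ to $1$ as $|x|$ goes from $a$ to $1$. An integration by parts yields $\lambda_1(B_1\setminus\overline{B_a})\ge\Lambda$. The choice $F=\overline{B_a}$ shows that equality holds.
\end{proof}

From now on, $a$ is again the radius defined in the Introduction.

\begin{theorem}\label{teo:upper}
The upper bound and point {\rm(i)} of the Main Theorem hold.
\end{theorem}
\begin{proof}
If $\overline{B_r(x)}\setminus\Omega$ is $(p,\gamma)$-negligible, then Proposition \ref{prop:shell} and scaling give
\[
\lambda_p(\Omega)\le\lambda_p(\Omega\cap B_r(x))\le r^{-p}\,\lambda_p(B_1\setminus\overline{B_a}).
\]
Taking the supremum over such $r$ proves the upper bound.

For the optimality, let $\Omega_\delta=B_{1+\delta}\setminus\overline{B_a}$. Then $\overline{B_1}\setminus\Omega_\delta=\overline{B_a}$, so $R_{p,\gamma}(\Omega_\delta)\ge1$. A radial change of variables shows that $\lambda_p(\Omega_\delta)\to\lambda_p(B_1\setminus\overline{B_a})$ as $\delta\searrow0$. Thus $\Cupp=\lambda_p(B_1\setminus\overline{B_a})$.

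It remains to find the order of this number. For $p=1$ it can be read from the explicit formula, so let $p>1$. Lemma \ref{lm:vol} gives $\gamma\ge a^{MN}$, whence $1-a\ge d:=(1-\gamma)/(MN)$. On $\{1-d<|x|<1\}$ we have $1/e\le|x|^{N-1}\le1$, so a radial tent function gives $\Cupp\le C\,d^{-p}$.

Conversely, $\Cupp\ge\lambda_p(B_1)\ge(N/p)^p$, which is enough for $\gamma\le1/2$. Integration along rays, starting from $\partial B_1$, also gives $\Cupp\ge(1-a)^{-p}$. By \eqref{ball} and \eqref{K} we have $G(1)\le C/N$. Hence, for $\gamma\ge1/2$,
\[
1-a\le G(a)-G(1)=G(1)\,\big(\gamma^{-\frac1{p-1}}-1\big)\le C\,\frac{1-\gamma}N.\qedhere
\]
\end{proof}

\section{Optimality of the lower bound}\label{sec:6}

\begin{proof}[Proof of point {\rm(ii)}]
By Theorem \ref{teo:lower}, we only need to show that $\clo\le C\,\Phi_{N,p,\gamma}$. Let $k=\lceil L\rceil$. Since $L\ge\log4$, we have $2\le k\le\min\{N,2L\}$. Let $\gamma_p=1/(800\,e\,(4p)^p)$. There are four cases.
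\begin{itemize}
\item {\it $L<N$ and $\gamma\ge\gamma_p$.} Here $(1-\gamma)^{-1/k}\le e$, and we use Example \ref{exa:cyl}.
\item {\it $L<N$ and $\gamma<\gamma_p$.} Here $\gamma\ge e^{-k}$, and we use Example \ref{exa:tubes}.
\item {\it $L=N$ and $\gamma\ge\gamma_p$.} We use Example \ref{exa:cyl} with $k=N$ if $p>1$, and Example \ref{exa:ice1} if $p=1$.
\item {\it $L=N$ and $\gamma<\gamma_p$.} By \eqref{K}, we have $(\omega_N/(\gamma K))^{1/p}\ge4p/N$. Then Example \ref{exa:ice} gives $\clo\le2^p\,\gamma\,K/\omega_N\le C\,\gamma\,N^p$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of point {\rm(iii)}]
Example \ref{exa:ice} gives $\limsup_{\gamma\searrow0}\clo/\gamma\le K/\omega_N$. For the converse, let $\Omega$ satisfy \eqref{H} and let $u=|\varphi|$, with $\varphi\in C_0^\infty(\Omega)$. Fix $0<\delta<1/2$ and $x\in\R^N$. Let $B=B_{1+\delta}(x)$, let $\overline u$ be the average of $u$ on $B$, and let $A=\|\nabla u\|_{L^p(B)}$. We claim that, if $\gamma$ is small in terms of $N,p,\delta$, then
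\begin{equation}\label{small}
(\gamma\,K)^{\frac1p}\,\overline u\le(1+3\delta)\,A.
\end{equation}
We can assume that $\overline u=1$ and $A^p\le\gamma K$. Let $0\le\eta\le1$ be equal to $1$ on $B_1(x)$ and to $0$ outside $B$, with $|\nabla\eta|\le1/\delta$. We test \eqref{H} with $\eta\,(1-u/(1-\delta))_+$ and obtain
\[
(\gamma\,K)^{\frac1p}\le\frac A{1-\delta}+\frac1\delta\,\big|B\cap\{|u-1|>\delta\}\big|^{\frac1p}\le(1+2\delta)\,A+C_{N,p,\delta}\,A^{\frac N{N-1}}.
\]
In the last step we used the inequalities of Chebyshev and Sobolev--Poincar\'e, with exponent $pN/(N-1)$. Since $A^p\le\gamma K$, this proves \eqref{small}.

By \eqref{small} and Poincar\'e's inequality,
\[
\|u\|_{L^p(B)}\le\left[(1+3\delta)\left(\frac{|B_{1+\delta}|}{\gamma\,K}\right)^{\frac1p}+C_{N,p}\right]\|\nabla u\|_{L^p(B)}.
\]
We raise this to the power $p$ and integrate in $x$. It follows that $\clo$ is at least the $(-p)$-th power of the square bracket. We conclude by letting $\gamma\searrow0$ and then $\delta\searrow0$.
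\end{proof}

\begin{proof}[Proof of Corollary 1]
In view of the Main Theorem, Proposition \ref{prop:shell} and Example \ref{exa:ice1}, only the limit $\gamma\nearrow1$ is left. Let $R_{1,\gamma}(\Omega)<1$ and let $E\Subset\Omega$ be a smooth open set. We define
\[
f(x)=\frac{\mathcal H^{N-1}(E\cap\partial B_1(x))}{N\omega_N},\qquad g(x)=\frac{\mathcal H^{N-1}(\partial E\cap B_1(x))}{N\omega_N}.
\]
For almost every $x$, the set $B_1(x)\setminus\overline E$ has perimeter at most $N\omega_N(1-f+g)$. It is a neighborhood of $\overline{B_r(x)}\setminus\Omega$ for every $r<1$. Letting $r\nearrow1$, we get $f-g\le1-\gamma$.

The divergence theorem for the field $y\mapsto y-x$ on $E\cap B_1(x)$, followed by the isoperimetric inequality, gives
\[
f-g\le\frac{|E\cap B_1(x)|}{\omega_N}\le(f+g)^{\frac N{N-1}}.
\]
Thus $f-g\le\min\{1-\gamma,\,4f^{N/(N-1)}\}\le4\,(1-\gamma)^{1/N}f$. Since $\int f\,dx=|E|$ and $\int g\,dx=P(E)/N$, we obtain
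\[
\mathfrak c_{N,1,\gamma}\ge N\,\big(1-4\,(1-\gamma)^{\frac1N}\big).\qedhere
\]
\end{proof}

\section{Extension to Poincar\'e--Sobolev constants and to the absolute capacity}\label{sec:7}

Proposition \ref{prop:shell} and the first two paragraphs of the proof of Theorem \ref{teo:upper} also give the following sharp form of the upper bound in \cite[Theorem 6.1]{BB}, for $q\le p$. We make no claim about the best constant for $q>p$.

\begin{theorem}
Let $1\le q\le p\le N$ and $0<\gamma<1$. Every nonempty open set $\Omega\subseteq\R^N$ satisfies
\[
\lambda_{p,q}(\Omega)\le\lambda_{p,q}(B_1\setminus\overline{B_a})\left(\frac1{R_{p,\gamma}(\Omega)}\right)^{p-N+N\frac pq},
\]
and the constant is the best possible.
\end{theorem}

\begin{proof}[Proof of Corollary 2]
Let $F\subseteq\overline{B_1}$ be compact, with
\[
\capa_2(F;\R^N)\le\gamma\,\capa_2(\overline{B_1};\R^N)=\capa_2(\overline{B_s};\R^N).
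\]
For $s<s'<1$ and $T$ large, we have $\capa_2(F;B_T)\le\capa_2(\overline{B_{s'}};B_T)$. We apply Proposition \ref{prop:shell} and let $s'\searrow s$. The value of the best $C$ then follows as in Theorem \ref{teo:upper}.

For the lower constant, let $D$ be either $B_2$ or $\R^N$. The Green energy of a signed measure $\nu$ on $\overline{B_1}$ is
\[
\mathcal I_D(\nu)=\sup\left\{\left(\int\varphi\,d\nu\right)^2:\,\varphi\in C^\infty_0(D),\ \|\nabla\varphi\|_{L^2}\le1\right\}.
\]
Recall that $1/\capa_2(F;D)$ is the infimum of $\mathcal I_D(\mu)$ over the probability measures $\mu$ on $F$. The Green potential of $\sigma$ is constant on $\overline{B_1}$, so $\mathcal I_D(\mu)=\mathcal I_D(\sigma)+\mathcal I_D(\mu-\sigma)$. Therefore
\[
\frac{\capa_2(\overline{B_1};D)}{\capa_2(F;D)}-1=\capa_2(\overline{B_1};D)\,\inf_\mu\mathcal I_D(\mu-\sigma).
\]
Multiplying $\varphi$ by $\min\{1,(2-|x|)_+\}$ and using Hardy's inequality, we get $\mathcal I_{B_2}\le\mathcal I_{\R^N}\le25\,\mathcal I_{B_2}$. Moreover, $1\le K/\capa_2(\overline{B_1};\R^N)\le2$. So the left-hand side changes at most by a factor $25$ when we switch $D$. It follows that
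\[
R_{2,\gamma_-}(\Omega)\le r_{\Omega,\gamma}\le R_{2,\gamma_+}(\Omega),\qquad\text{where }\frac{\gamma_\pm}{1-\gamma_\pm}=25^{\pm1}\,\frac\gamma{1-\gamma}.
\]
Since $\Phi_{N,2,\gamma_\pm}\asymp\Phi_{N,2,\gamma}$, we conclude by point (ii) of the Main Theorem.
\end{proof}

\section{A comment on the case $p>N$}\label{sec:8}

Here points have positive capacity. Let $\gamma_0=\capa_p(\{0\};B_2)/K$. For $\gamma<\gamma_0$, the capacitary inradius is the usual inradius $r_\Omega$, by \cite[Proposition 7.3]{BB}. Hence $\Cupp=\lambda_p(B_1)$. For $\gamma\ge\gamma_0$, the radius $a\in[0,1)$ is well defined, if we read $\overline{B_0}$ as $\{0\}$. The first case in the proof of Proposition \ref{prop:shell} allows $a=0$, and we get again $\Cupp=\lambda_p(B_1\setminus\overline{B_a})$.

As for the lower constant, we have
\[
\clo\asymp(1-\gamma)^{-\frac pN},\qquad\text{for every }0<\gamma<1.
\]
The estimate from above is Example \ref{exa:cyl} with $k=N$. The estimate from below follows from Proposition \ref{prop:slide}, together with $r_\Omega\le R_{p,\gamma}(\Omega)$ and the known bound $\lambda_p(\Omega)\ge C_{N,p}\,r_\Omega^{-p}$ (see \cite[equation (1.2)]{BB}). The dependence on $N$ is immaterial, since $N<p$.

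\appendix
\section{Some almost extremal sets}\label{sec:A}

In each example we build a set $\Omega$ such that $\overline{B_r(x)}\setminus\Omega$ is never negligible for $r\ge1$. Then $R_{p,\gamma}(\Omega)\le1$, and so $\clo\le\lambda_p(\Omega)$.

We use two standard facts, both proved by multiplying by slowly varying cut-off functions. First, $\lambda_p(A\times\R^{N-k})\le\lambda_p(A)$ for open sets $A\subseteq\R^k$. Second, if $w$ is periodic, Lipschitz and vanishes outside $\Omega$, then $\lambda_p(\Omega)$ is at most the Rayleigh quotient of $w$ over one period.

We write $B^k_\rho$ for balls of $\R^k$. Let $\mu$ be the projection on $\R^k$ of the uniform probability measure on a ball of $\R^N$ with radius $r\ge1$. Its density is radially non-increasing about the projected center. It is bounded by $\omega_{N-k}/\omega_N\le N^{k/2}$, because $\omega_{n-1}/\omega_n\le\sqrt n$. Since $\omega_k\le(5/\sqrt k)^k$, we get
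\begin{equation}\label{marg}
\mu(B^k_\rho(y))\le\big(5\,\rho\,\sqrt{N/k}\big)^k,\qquad\text{for every }y\in\R^k,\ \rho>0.
\end{equation}

\begin{example}[Cylinders]\label{exa:cyl}
For $1\le p<\infty$ and $2\le k\le N$, we claim that
\[
\clo\le C\,(Nk)^{\frac p2}\,(1-\gamma)^{-\frac pk}.
\]
Let $M$ be as in Lemma \ref{lm:vol}, and take
\[
\Omega=B^k_\rho\times\R^{N-k},\qquad\rho=\frac{(1-\gamma)^{1/k}}{10\,M}\,\sqrt{\frac kN}.
\]
By \eqref{marg}, the complement of $\Omega$ fills a fraction $\theta\ge1-(1-\gamma)/(2M)$ of each ball of radius $r\ge1$. By Bernoulli's inequality $\theta^M>\gamma$. So Lemma \ref{lm:vol} shows that this portion is not negligible. Finally, $\lambda_p(\Omega)\le4\,(k/\rho)^p$ by Lemma \ref{lm:sob}.
\end{example}

\begin{lemma}\label{lm:random}
Let $k\ge2$ and $e^{-k}\le\theta\le1/4$. There is a closed set $H\subseteq\R^k$ such that $\lambda_p(\R^k\setminus H)\le C\,\theta\,k^p$ and $|H\cap B|\ge\theta\,|B|/128$ for every ball $B$ of radius at least $1$.
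\end{lemma}
\begin{proof}
We work on the torus $\mathbb T=\R^k/(k^{-1/2}\mathbb Z^k)$, with its uniform probability measure. The centered fundamental cube $Q$ has diameter $1$. A ball of radius $t$ in $\mathbb T$ has measure $v(t)=|B^k_t\cap Q|/|Q|$. Since $Q$ is starshaped, $v(s\,t)\le s^kv(t)$ for $s\ge1$.

We set $\varepsilon=10^{-3}$, $v=v(\varepsilon)$ and $n=\lfloor\theta/v\rfloor$. Then $v\le(5\varepsilon)^k$ and $\theta/2\le n\,v\le\theta$. Let $H$ be the union of $n$ closed balls of radius $\varepsilon$ in $\mathbb T$, with independent and uniformly distributed centers. We regard it as a periodic subset of $\R^k$.

Fix a ball $B\subseteq\R^k$ of radius $s\ge1/2$, and let $X=|H\cap B|/|B|$. The expectation of $X$ is $1-(1-v)^n\ge\theta/4$. Each coset of the lattice has at most $|B^k_{s+1/2}|/|Q|$ points in $B$. So the projection on $\mathbb T$ of the uniform probability measure on $B$ has density at most $2^k$. Consequently, moving one center changes $X$ by at most $\Delta=2^kv$. McDiarmid's inequality \cite{McD} states that $\mathbb P(X\le\mathbb EX-t)\le\exp(-2t^2/(n\Delta^2))$. Hence
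\[
\mathbb P\left(X<\frac\theta8\right)\le\exp\left(-\frac\theta{32\cdot4^k\,v}\right)\le\exp\left(-\frac{18^k}{32}\right).
\]

We split $Q$ into $k^k$ equal cubes. Consider the balls centered at the centers of these cubes, whose radii belong to $[1/2,k]$ and are multiples of $1/(2k)$. There are at most $2k^{k+2}$ of them, and $2k^{k+2}\exp(-18^k/32)<1$. So we can fix $H$ such that $X\ge\theta/8$ for all these balls.

Up to a lattice translation, a ball of radius $s\in[1,k]$ contains one of them with radius at least $s-1/k$. As $(1-1/k)^k\ge1/4$, the set $H$ fills at least a fraction $\theta/32$ of it. For a ball of radius $s>k$, we average over the unit balls it contains and get the fraction $(1-1/s)^k\,\theta/32\ge\theta/128$.

Finally, let $w=\min\{1,(k/\varepsilon)\,\mathrm{dist}(\cdot,H)\}$. The set $\{w<1\}$ has measure at most $n\,v(\varepsilon+\varepsilon/k)\le e\,\theta\le3/4$ in $\mathbb T$. Thus $\lambda_p(\R^k\setminus H)\le4\,e\,\theta\,(k/\varepsilon)^p$.
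\end{proof}

\begin{example}[Random tubes]\label{exa:tubes}
For $2\le k\le N$ and $e^{-k}\le\gamma\le\gamma_p$, we claim that
\[
\clo\le C\,\gamma\,(Nk)^{\frac p2}.
\]
Let $H$ be given by Lemma \ref{lm:random}, with $\theta=200\,e\,(2p)^p\,\gamma$. We take
\[
\Omega=(\R^k\setminus\ell H)\times\R^{N-k},\qquad\ell=\frac1{10}\sqrt{\frac kN}.
\]
Then $\lambda_p(\Omega)\le C\,\gamma\,(k/\ell)^p$, which is the claimed size. The measure $\mu$ in \eqref{marg} is an average of uniform probability measures on concentric balls. By \eqref{marg}, those of radius less than $\ell$ have total weight at most $2^{-k}\le1/4$. Hence
\[
\mu(\ell H)\ge\frac34\,\frac\theta{128}>e\,(2p)^p\,\gamma.
\]
By Lemma \ref{lm:vol}, the complement of $\Omega$ is not negligible in any ball of radius $r\ge1$.
\end{example}

\begin{example}[Fine perforations]\label{exa:ice}
For $1\le p\le N$, we claim that
\[
\clo\le\left[\left(\frac{\omega_N}{\gamma\,K}\right)^{\frac1p}-\frac{2p}N\right]^{-p},
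\]
whenever the square bracket is positive. Fix $m$ larger than the right-hand side, and let $Q=(-\varepsilon,\varepsilon)^N$. Since $p\le N$, for $\varepsilon$ small there is $\varrho$ with $\capa_p(\overline{B_\varrho};B_\varepsilon)=m\,|Q|$. Moreover, $\varrho/\varepsilon\to0$ as $\varepsilon\searrow0$. We set
\[
\Omega_\varepsilon=\R^N\setminus\bigcup_{z\in2\varepsilon\mathbb Z^N}\overline{B_\varrho(z)}.
\]
Let $\varphi$ be an almost minimizer for $\capa_p(\overline{B_\varrho};B_\varepsilon)$. Then $\|\varphi\|_{L^p}\le p\,\varepsilon\,\|\nabla\varphi\|_{L^p}$. Testing with the periodic extension of $1-\varphi$, we get
\begin{equation}\label{icelam}
\limsup_{\varepsilon\searrow0}\lambda_p(\Omega_\varepsilon)\le m.
\end{equation}

Next, every Lipschitz function $\phi$ on $Q$ which vanishes on $B_\ell$, with $\ell<\varepsilon$, satisfies
\begin{equation}\label{cell}
\|\phi\|_{L^p(Q)}\le\left[\left(\frac{|Q|}{\capa_p(\overline{B_\ell};B_\varepsilon)}\right)^{\frac1p}+C_{N,p}\,\varepsilon\right]\|\nabla\phi\|_{L^p(Q)}.
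\end{equation}
Indeed, let $\overline\phi$ be the average of $\phi$ on $\partial B_\varepsilon$. Taking spherical means does not increase the energy, so $|\overline\phi|^p\,\capa_p(\overline{B_\ell};B_\varepsilon)\le\|\nabla\phi\|^p_{L^p(Q)}$. By the Poincar\'e and trace inequalities, $\|\phi-\overline\phi\|_{L^p(Q)}\le C_{N,p}\,\varepsilon\,\|\nabla\phi\|_{L^p(Q)}$.

Now let $r\ge1$, and let $0\le\psi\le1$ be admissible for the capacity of $\overline{B_r(x)}\setminus\Omega_\varepsilon$ in $B_{2r}(x)$. We set $s=r-2\sqrt N\,\varepsilon$. The cells $z+Q$ which meet $B_s(x)$ are contained in $B_r(x)$. We apply \eqref{cell} to $1-\psi$ in each of them, and Lemma \ref{lm:sob} to $\psi$ in $B_{2r}(x)$. This gives
\[
|B_s|^{\frac1p}\le\|\psi\|_{L^p}+\|1-\psi\|_{L^p(B_s(x))}\le r\left(\frac{2p}N+m^{-\frac1p}+C_{N,p}\,\varepsilon\right)\|\nabla\psi\|_{L^p}.
\]
By the choice of $m$, for $\varepsilon$ small (independently of $r$ and $x$) the capacity is larger than $\gamma\,K\,r^{N-p}$. Thus $R_{p,\gamma}(\Omega_\varepsilon)\le1$, and the claim follows from \eqref{icelam}.
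\end{example}

\begin{example}[Fine perforations, $p=1$]\label{exa:ice1}
We claim that $\mathfrak c_{N,1,\gamma}\le N\gamma$, for every $0<\gamma<1$. We keep the notation of Example \ref{exa:ice}, now with $N\gamma<m<N$. Observe that $P(B_\varrho)=m\,|Q|$. We use De Giorgi's slicing argument. Fix $J\in\mathbb N$ and take $\varepsilon$ so small that $4^J\varrho<\varepsilon$.

Consider a cell which meets $B_s(x)$, and translate it to $Q$. For some $\ell=2^j\varrho$ with $J\le j<2J$, the annulus $A=B_{2\ell}\setminus B_\ell$ satisfies
\[
\int_A|\nabla\psi|\,dy\le\frac1J\int_Q|\nabla\psi|\,dy.
\]
Let $\overline\psi$ be the average of $\psi$ on $A$. In $Q$ we define
\[
\widetilde\psi(y)=\overline\psi+\min\{(|y|/\ell-1)_+,1\}\,(\psi(y)-\overline\psi).
\]
Then the following estimates hold:
\begin{gather*}
\int_{B_{2\ell}}|\nabla\widetilde\psi|\,dy\le\frac{C_N}J\int_Q|\nabla\psi|\,dy,\qquad m\,|Q|\,(1-\overline\psi)\le\int_{B_{2\ell}}|\nabla\psi|\,dy,\\
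m\int_Q|\widetilde\psi-\overline\psi|\,dy\le(2^{-J}+C_N\,\varepsilon)\int_Q|\nabla\widetilde\psi|\,dy.
\end{gather*}
The first one is a consequence of Poincar\'e's inequality in $A$. The second one follows by integrating along rays from $\partial B_\varrho$, where $\psi=1$. The third one is \eqref{cell}. Since $\widetilde\psi=\psi$ outside $B_{2\ell}$, they give
\[
\int_Q|\nabla\widetilde\psi|\,dy+m\int_Q(1-\widetilde\psi)\,dy\le(1+\delta)\int_Q|\nabla\psi|\,dy,\qquad\text{with }\delta=C_N\left(\frac1J+\varepsilon\right).
\]

We do this in every cell meeting $B_s(x)$, and we leave $\psi$ unchanged elsewhere. The resulting function $0\le\widetilde\psi\le1$ is Lipschitz, with compact support. The field $(y-x)/\max\{s,|y-x|\}$ has length at most $1$. Its divergence is nonnegative, and equals $N/s$ in $B_s(x)$. Therefore
\[
(1+\delta)\int|\nabla\psi|\,dy\ge\frac Ns\int_{B_s(x)}\widetilde\psi\,dy+m\int_{B_s(x)}(1-\widetilde\psi)\,dy\ge\frac mr\,|B_s|\ge\frac mN\,\big(1-2\sqrt N\,\varepsilon\big)^N\,P(B_r).
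\]
We take $J$ large and then $\varepsilon$ small. Since $m>N\gamma$, we get $R_{1,\gamma}(\Omega_\varepsilon)\le1$, and we conclude by \eqref{icelam}.
\end{example}

\end{document}
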